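\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[left=3.1cm,right=3.1cm,bottom=4cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbf{R}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp extension for the moment curve beyond the endpoint]
{Sharp extension inequalities \\ for the moment curve on finite fields: \\
beyond the endpoint and in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

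\begin{document}

\subjclass[2020]{42B10, 12E20, 11T23, 26D15, 60E15}
\keywords{Sharp restriction theory, finite fields, moment curve, maximizers, Steinhaus sums}

\begin{abstract}
We find the optimal constant and all maximizers of the $L^r\to L^{2d}$ extension inequality for the moment curve in $\Fq^d$, for every $1\le r\le\infty$ and every field of characteristic $p>d$. In particular, the known sharp $L^2\to L^{2d}$ inequality persists, with the same constant, down to an exponent $r_*<2$, which we determine. We then solve the $L^r\to L^s$ problem in the whole interior of the Mockenhaupt--Tao range, and its analogue in characteristic $p\le d$, for $q$ above an explicit threshold: the maximizers are the characters. Two families of counterexamples show that a condition on $q$ is needed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Setup}
Our conventions are those of \cite{PartII,MT}, except that the characteristic is arbitrary unless specified. Fix $d\ge2$ and a prime power $q=p^n$. Put $\gamma(t):=(t,t^2,\dots,t^d)$, and let $\sigma$ be the uniform probability measure on the moment curve $\Gamma:=\gamma(\Fq)$. We use $\gamma$ to identify functions on $\Gamma$ with functions on $\Fq$. With $e(y):=\exp(2\pi i\Tr(y)/p)$, where $\Tr:\Fq\to\F_p$ is the trace, the extension of $f:\Gamma\to\C$ is
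$$
(f\sigma)^\vee(x):=\frac1q\sum_{t\in\Fq}f(t)\,e(x\cdot\gamma(t)),\qquad x\in\Fq^d.
$$
Let $\RR(r\to s)$ be the least constant in the inequality
\begin{equation}\label{E:ext}
\|(f\sigma)^\vee\|_{L^s(\Fq^d,\d x)}\le\RR(r\to s)\,\|f\|_{L^r(\Gamma,\d\sigma)},
\end{equation}
where $\d x$ is counting measure. A \emph{maximizer} is a nonzero $f$ giving equality. By a \emph{character} we mean a nonzero multiple of $t\mapsto e(y\cdot\gamma(t))$ for some $y\in\Fq^d$.

For $p>d$, Mockenhaupt and Tao \cite{MT} showed that $\RR(r\to s)$ is bounded independently of the field exactly when $s\ge\max\{2d,dr'\}$, where $r'$ is the conjugate exponent. The corner $(r,s)=(2,2d)$ of this range was put in sharp form by Biswas, Carneiro, Flock, Madrid, Oliveira e Silva, Stovall and Tautges \cite{PartII}, following the partial results of \cite{PartI}. For $m\ge1$, set
$$
A_m:=\frac1{m^d}\sum_{\nu_1+\dots+\nu_m=d}\Big(\frac{d!}{\nu_1!\cdots\nu_m!}\Big)^2,
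$$
the $\nu_i$ being nonnegative integers. Their result \cite[Theorem 2]{PartII} is that, for $p>d$,
\begin{equation}\label{E:old}
\|(f\sigma)^\vee\|_{2d}\le A_q^{1/2d}\,\|f\|_2,\quad\text{with equality if and only if $|f|$ is constant.}
\end{equation}
In this article we allow each of $r$, $s$ and $p$ to vary. Our first theorem covers every $r$, over all the fields covered by \eqref{E:old}.

\begin{theorem}\label{T:allr}
Let $p>d\ge2$ and $1\le r\le\infty$. Then
\begin{equation}\label{E:allr}
\RR(r\to2d)^{2d}=\max_{1\le m\le q}A_m\Big(\frac qm\Big)^{\frac{2d}r-d}.
\end{equation}
A nonzero $f$ is a maximizer if and only if $|f|$ is constant on the support of $f$ and the cardinality $m$ of that support attains the maximum in \eqref{E:allr}.
\end{theorem}

The new range is $r<2$. It contains the optimal strengthening of \eqref{E:old} in the Lebesgue scale.

\begin{corollary}\label{C:rstar}
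Let $p>d\ge2$, and define $r_*\in(1,2)$ by
\begin{equation}\label{E:rstar}
\frac{2d}{r_*}=d+\min_{1\le m<q}\frac{\log(A_q/A_m)}{\log(q/m)}.
\end{equation}
The inequality $\|(f\sigma)^\vee\|_{2d}\le A_q^{1/2d}\|f\|_r$ holds for all $f$ if and only if $r\ge r_*$.
\end{corollary}

As in \cite{PartII}, the underlying statement is probabilistic. Let $Z_1,Z_2,\dots$ be independent random variables, uniformly distributed on the unit circle.

\begin{theorem}\label{T:prob}
Let $d\ge2$, $N\ge1$ and $1\le r<2$. For every nonzero $a\in\C^N$,
$$
\E\Big|\sum_{i=1}^Na_iZ_i\Big|^{2d}\le\Big(\max_{1\le m\le N}A_m\,m^{d-\frac{2d}r}\Big)\Big(\sum_{i=1}^N|a_i|^r\Big)^{\frac{2d}r}.
$$
Equality holds if and only if the nonzero $a_i$ have equal modulus and their number attains the maximum.
\end{theorem}

Next we vary $s$ and drop the hypothesis $p>d$. The role of the dimension is then played by
$$
D:=d-\lfloor d/p\rfloor,
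$$
which equals $d$ when $p>d$. We assume $D\ge2$ throughout. This excludes only $p=d=2$, where $\Gamma$ is a subgroup.

\begin{theorem}\label{T:large}
Let $p$ be any prime, $1\le r\le\infty$, $2D<s<\infty$, and $s_0:=D\max\{2,r'\}$.
\begin{enumerate}[label=(\roman*)]
\item If $s>s_0$ and $q\ge(8d)^{4s/(s-s_0)}$, then $\RR(r\to s)=\|\sigma^\vee\|_s$, and the maximizers of \eqref{E:ext} are exactly the characters.
\item If $s\le s_0$, $q\ge(8d)^{4s/(s-2D)}$ and $q$ is not prime, then constants are not maximizers.
\end{enumerate}
\end{theorem}

The exponent $s$ need not be an integer. For $p>d$, part (i) covers the interior of the Mockenhaupt--Tao range, and part (ii) shows that the edge $s=dr'>2d$ cannot be added. For $p\le d$, part (i) applies to $(r,s)=(2,2d)$. Since $d<2p\lfloor d/p\rfloor$, it solves the problem of \cite{PartII} in small characteristic for all $q\ge(8d)^{8p}$. In the plane, with $r=2$, the threshold can be replaced by $5$.

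\begin{theorem}\label{T:parabola}
Let $d=2$, let $q\ge5$ be odd, and let $4<s<\infty$. Then $\RR(2\to s)^s=1+(q-1)q^{1-s/2}$, and the maximizers are exactly the characters.
\end{theorem}

These results suggest that constants might maximize $L^2\to L^s$ for all $s\ge2d$ over every finite field. This is false, both for $p>d$ and for $s=2d$.

\begin{theorem}\label{T:false}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $q=p\ge7$ and $d=p-3$. There are exponents $s$ arbitrarily close to $2d+2$ for which constants do not maximize \eqref{E:ext} for any $r$.
\item Let $q=3^n$ and $d=3^{n-8}$, with $n$ sufficiently large. No function of constant modulus maximizes \eqref{E:ext} for $(r,s)=(2,2d)$.
\end{enumerate}
\end{theorem}

Sharp extension inequalities over finite fields were first studied by Gonz\'alez-Riquelme and Oliveira e Silva \cite{GO}, whose results include the inequality of Theorem~\ref{T:parabola} for $s=6$ and $p>3$. Further cones and quadratic surfaces are treated in \cite{GI,Ronda}. These articles, like \cite{PartI,PartII}, take $r=2$ and $s$ even. For the euclidean moment curve, maximizers exist throughout the range of boundedness \cite{BS}, but have not been identified.

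The counterpart of Theorem~\ref{T:prob} for $r=2$ is \cite[Theorem 3]{PartII}, where the inequality is traced back to Pe\v skir \cite{Peskir}. For $r<2$, the closest earlier work known to us concerns two summands. The case $N=2$, $2d/r=\log_2\binom{2d}d$ of Theorem~\ref{T:prob} is an inequality proved by Kane and Tao \cite{KT} for $d=2$, conjectured in general by de Dios Pont, Greenfeld, Ivanisvili and Madrid \cite{DGIM}, and established by Kova\v c \cite{Kovac}; see \cite{CKS} for real exponents. Our argument does not use these results.

\subsection{Outline of the proofs}
After the preliminaries in Section~\ref{S:notation}, we proceed as follows.

\begin{itemize}[leftmargin=1.6em]
\item \textbf{Section~\ref{S:flat}.} We prove Theorems~\ref{T:allr} and~\ref{T:prob}. From \cite[Section 5]{PartII} we borrow the reduction to two coefficients $a,b$ and an integral formula for the resulting polynomials. For $r<2$, balancing $a$ and $b$ may decrease the moment, so the monotonicity used there is lost. We show instead that, when $a^r+b^r$ is fixed, the moment is a strictly \emph{convex} function of $a^2+b^2$.

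\item \textbf{Section~\ref{S:endpoint}.} We prove an $L^2\to L^{2D}$ estimate in every characteristic. Newton's identities are replaced by a rank bound for tangent vectors to the curve.

\item \textbf{Section~\ref{S:beyond}.} This estimate and Weil's bound force any maximizer to be close to a character, and a second order expansion shows that it is one. The section also contains the proofs of Theorems~\ref{T:large}(ii) and~\ref{T:parabola}.

\item \textbf{Section~\ref{S:false}.} We construct the examples of Theorem~\ref{T:false}.
\end{itemize}

\section{Notation: power sums and the reduced curve}\label{S:notation}

Norms of functions of $t$ are taken with respect to $\sigma$, and norms of functions of $x$ with respect to counting measure. For a positive integer $k$, orthogonality of characters gives
\begin{equation}\label{E:count}
\|(f\sigma)^\vee\|_{2k}^{2k}=q^{d-2k}\sum_{(t,t')}\ \prod_{i=1}^kf(t_i)\overline{f(t_i')},
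\end{equation}
where $(t,t')\in\Fq^k\times\Fq^k$ runs over the solutions of
\begin{equation}\label{E:system}
\gamma(t_1)+\dots+\gamma(t_k)=\gamma(t_1')+\dots+\gamma(t_k').
\end{equation}
The \emph{difference vector} of $(t,t')$ is the integer vector $v=(v_u)_{u\in\Fq}$ with $v_u:=\#\{i:t_i=u\}-\#\{i:t_i'=u\}$. Thus \eqref{E:system} reads $\sum_uv_u\gamma(u)=0$.

Let $J:=\{1\le j\le d:p\nmid j\}$, so that $|J|=D$. Define $\gamma_J(t):=(t^j)_{j\in J}$ and
$$
Tf(x):=\frac1q\sum_{t\in\Fq}f(t)\,e(x\cdot\gamma_J(t))\quad(x\in\Fq^J),\qquad K:=T1.
$$
Since $\Tr(y^p)=\Tr(y)$, we have $e(x\cdot\gamma(t))=e(\Theta(x)\cdot\gamma_J(t))$, where $\Theta:\Fq^d\to\Fq^J$ is the surjective additive map with coordinates $\Theta(x)_j:=\sum_{i\ge0:\,jp^i\le d}(x_{jp^i})^{1/p^i}$. Therefore
\begin{equation}\label{E:reduce}
\|(f\sigma)^\vee\|_s^s=q^{d-D}\|Tf\|_s^s,
\end{equation}
and the two operators have the same maximizers. For $x\neq0$ the polynomial $x\cdot\gamma_J$ has degree prime to $p$, so Weil's bound \cite[Theorem 5.38]{LN} gives
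\begin{equation}\label{E:Weil}
K(0)=1,\qquad|K(x)|\le\kappa:=d/\sqrt q\quad(x\ne0).
\end{equation}

\section{An extremal property of flat vectors}\label{S:flat}

Throughout this section $1\le r<2$, except in the proofs of Theorem~\ref{T:allr} and Corollary~\ref{C:rstar}. Expanding the power, we have
\begin{equation}\label{E:Phi}
\Phi(a):=\E\Big|\sum_{i=1}^Na_iZ_i\Big|^{2d}=\sum_{\nu_1+\dots+\nu_N=d}\Big(\frac{d!}{\nu_1!\cdots\nu_N!}\Big)^2\prod_{i=1}^N|a_i|^{2\nu_i}.
\end{equation}
For a function $g$ on $[-1,1]$, write $\langle g(y)\rangle:=\frac1{2\pi}\int_0^{2\pi}g(\cos\varphi)\,\d\varphi$. Given $a,b\ge0$, put $S:=a^2+b^2$ and $U:=2ab$. Parseval's identity for $(a+be^{i\varphi})^j$ shows that
\begin{equation}\label{E:H}
H_j(a,b):=\sum_{i=0}^j\binom ji^2a^{2i}b^{2(j-i)}=\big\langle(S+Uy)^j\big\rangle.
\end{equation}

\begin{proposition}\label{P:convex}
Let $\lambda>0$. The function $S$ maps the arc $\{(a,b):a>b>0,\ a^r+b^r=\lambda\}$ diffeomorphically onto an open interval. Along this arc, $\d^2H_j/\d S^2>0$ for every $j\ge2$.
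\end{proposition}

We first deduce the theorems.

\begin{proof}[\textbf{Proof of Theorem~\ref{T:prob}}]
By \eqref{E:Phi} we may assume $a_i\ge0$. Let $a$ be any point at which $\Phi$ attains its maximum on the compact set $\{a_i\ge0,\ \sum_ia_i^r=1\}$. Suppose that two positive coordinates differ, say $a_1>a_2>0$. Grouping the terms of \eqref{E:Phi} by $j=\nu_1+\nu_2$ gives
$$
\Phi(a)=\sum_{j=0}^dc_jH_j(a_1,a_2),
$$
where the $c_j\ge0$ depend only on $a_3,\dots,a_N$, and $c_d=1$. Since $H_0=1$, $H_1=S$ and $d\ge2$, Proposition~\ref{P:convex} shows that $\Phi$ is strictly convex in $S$ along the arc through $(a_1,a_2)$. A strictly convex function has no maximum on an open interval, a contradiction. Hence, for some $m$, the vector $a$ has $m$ coordinates equal to $m^{-1/r}$ and the others zero. At any such vector, $\Phi=A_mm^{d-2d/r}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:allr} and Corollary~\ref{C:rstar}}]
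Since $p>d$, Newton's identities show that a multiset of $d$ elements of $\Fq$ is determined by its first $d$ power sums. So, for $k=d$, the pair $(t,t')$ solves \eqref{E:system} exactly when $t'$ is a rearrangement of $t$. By \eqref{E:count},
$$
\|(f\sigma)^\vee\|_{2d}^{2d}=q^{-d}\,\Phi\big((f(t))_{t\in\Fq}\big).
$$
For $r<2$, Theorem~\ref{T:allr} is therefore the case $N=q$ of Theorem~\ref{T:prob}. Applying \eqref{E:old} to indicator functions gives $A_m<A_q$ for $m<q$. Thus, for $r\ge2$, the maximum in \eqref{E:allr} is attained only at $m=q$, and the theorem follows from \eqref{E:old} and $\|f\|_2\le\|f\|_r$.

The maximum in \eqref{E:allr} equals $A_q$ if and only if $(2d/r-d)\log(q/m)\le\log(A_q/A_m)$ for all $m<q$, that is, $r\ge r_*$. Finally, $r_*<2$ because $A_m<A_q$, and $r_*>1$ because $A_q/A_1\le d!<q^d$.
\end{proof}

The proof of Proposition~\ref{P:convex} rests on two lemmas. The first bounds the concavity of $U$ as a function of $S$, and the second shows that this bound suffices.

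\subsection{A hyperbolic parametrization}

\begin{lemma}\label{L:arc}
The first assertion of Proposition~\ref{P:convex} holds. Moreover, at each point of the arc there is $c\in(0,1]$ such that
$$
\frac{\d U}{\d S}=-\frac1c,\qquad U\,\frac{\d^2U}{\d S^2}\ge-\frac1{c^2}\cdot\frac{1-c}{1+c}.
$$
\end{lemma}

\begin{proof}
Write $r=1+\varepsilon$ with $0\le\varepsilon<1$, and parametrize the arc by $a/b=e^{2x}$, $x>0$. Then $U$ is a positive constant times $(\cosh rx)^{-2/r}$, and $S=U\cosh2x$. Hence
$$
\frac{\d U}{\d x}=-2U\,\frac{\sinh((1+\varepsilon)x)}{\cosh rx},\qquad
\frac{\d S}{\d x}=2U\,\frac{\sinh((1-\varepsilon)x)}{\cosh rx}>0.
$$
This proves the first assertion, and gives $\d U/\d S=-1/c$ with
$$
c:=\frac{\sinh((1-\varepsilon)x)}{\sinh((1+\varepsilon)x)}\in(0,1],\qquad\frac{1-c}{1+c}=\frac{\tanh\varepsilon x}{\tanh x}.
$$
Differentiating again, we obtain $U\,\d^2U/\d S^2=-(h\coth rx)/(2c^2)$, where
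$$
h:=\frac{\d}{\d x}\log\frac1c=(1+\varepsilon)\coth((1+\varepsilon)x)-(1-\varepsilon)\coth((1-\varepsilon)x)
=\frac{\varepsilon\sinh2x-\sinh2\varepsilon x}{\cosh^2x-\cosh^2\varepsilon x}.
$$
By concavity, $\varepsilon\tanh x\le\tanh\varepsilon x$, so $\varepsilon\sinh2x\le2\tanh(\varepsilon x)\cosh^2x$. As $\sinh2\varepsilon x=2\tanh(\varepsilon x)\cosh^2\varepsilon x$, it follows that $h\le2\tanh\varepsilon x$. Together with $\coth rx\le\coth x$, this gives $\frac12h\coth rx\le(1-c)/(1+c)$.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{L:pos}
For every $c\in(0,1]$ and every integer $\ell\ge0$,
$$
\Big\langle(1+y)^\ell\Big[(y-c)^2-\frac{1-c}{1+c}(1-y^2)\Big]\Big\rangle>0.
$$
\end{lemma}

\begin{proof}
We have $I_\ell:=\langle(1+y)^\ell\rangle=2^{-\ell}\binom{2\ell}\ell$. Writing $y=(1+y)-1$, we deduce that
$$
\langle(1+y)^\ell y\rangle=\frac{\ell}{\ell+1}\,I_\ell,\qquad
\langle(1+y)^\ell y^2\rangle=\frac{\ell^2+\ell+1}{(\ell+1)(\ell+2)}\,I_\ell.
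$$
After multiplication by $(1+c)(\ell+1)(\ell+2)/I_\ell$, the quantity in the lemma becomes
$$
(1+c)\big[\ell^2+\ell+1-2c\ell(\ell+2)+c^2(\ell+1)(\ell+2)\big]-(1-c)(2\ell+1).
$$
With $z:=(1-c)(\ell-1)$, this equals
\begin{equation}\label{E:sos}
(1-c)^3\ell(\ell-1)+2c\,(z^2-3cz+3c^2).
\end{equation}
Indeed, both are polynomials of degree at most two in $\ell$, have $\ell^2$-coefficient $(1+c)(1-c)^2$, and take the values $2c(1+c+c^2)$ at $\ell=0$ and $6c^3$ at $\ell=1$. The first term of \eqref{E:sos} is nonnegative and the second is positive.
\end{proof}

\subsection{Convexity: Proof of Proposition~\ref{P:convex}}

\begin{proof}
Write $U',U''$ for the derivatives of $U$ with respect to $S$. From \eqref{E:H},
$$
\frac{\d^2H_j}{\d S^2}=j(j-1)\big\langle(S+Uy)^{j-2}(1+U'y)^2\big\rangle+jU''\big\langle(S+Uy)^{j-1}y\big\rangle.
$$
Integration by parts in $\varphi$ gives $\langle(S+Uy)^{j-1}y\rangle=(j-1)U\langle(S+Uy)^{j-2}(1-y^2)\rangle$. Since $S>U>0$, Lemma~\ref{L:arc} now yields
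$$
\frac{\d^2H_j}{\d S^2}\ge\frac{j(j-1)}{c^2}\Big\langle(S+Uy)^{j-2}\Big[(y-c)^2-\frac{1-c}{1+c}(1-y^2)\Big]\Big\rangle.
$$
The weight $(S+Uy)^{j-2}=\big((S-U)+U(1+y)\big)^{j-2}$ is a combination of powers of $1+y$ with positive coefficients. The right-hand side is therefore positive by Lemma~\ref{L:pos}.
\end{proof}

\begin{example}
For $d=2$ we have $A_m=2-1/m$, so $\log A_m$ is strictly concave in $\log m$. As $r$ increases from $1$ to $2$, the optimal size of the support takes each of the values $1,2,\dots,q$ in turn. For $q=3$ one finds $r_*\approx1.77$.
\end{example}

\begin{remark}
For fixed $d$, the number $A_m$ is a polynomial in $1/m$ which begins $d!\,(1-\frac{d(d-1)}{4m}+\cdots)$. So $\log A_m$ is strictly concave in $\log m$ for $m\ge m_0(d)$, while the quotients in \eqref{E:rstar} with $m<m_0(d)$ have order $1/\log q$. For large $q$ the minimum is thus attained at $m=q-1$, and $r_*=2-\frac{d-1}{2q}+O_d(q^{-2})$.
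\end{remark}

\section{An endpoint estimate in arbitrary characteristic}\label{S:endpoint}

For $p>d$, the following estimate is contained in \eqref{E:old}, and goes back to \cite{MT}. We need it for all $p$.

\begin{proposition}\label{P:endpoint}
For every $f:\Fq\to\C$, we have $\|Tf\|_{2D}\le3d\,\|f\|_2$.
\end{proposition}

We use two classical facts. The Rado--Horn theorem \cite{Horn,Rado} states that a finite family of vectors can be partitioned into two linearly independent subfamilies if each subfamily of size $m$ has rank at least $m/2$. B\'ezout's inequality \cite{Heintz} implies that $D$ polynomial equations of degree at most $d$ over an algebraically closed field have at most $d^D$ isolated solutions.

\begin{lemma}\label{L:split}
Every subset of $\Fq$ with at most $2D$ elements can be partitioned into two parts, on each of which the tangent vectors $\gamma_J'(t)=(jt^{j-1})_{j\in J}$ are linearly independent.
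\end{lemma}

\begin{proof}
Let $Y\subset\Fq$ with $|Y|\le2D$, and let $\rho$ be the rank of $(\gamma_J'(t))_{t\in Y}$. It suffices to show that $|Y|\le2\rho$. Let $\mathcal D$ be the span of the monomials $X^{j-1}$, $j\in J$. The restrictions to $Y$ of its elements form a space of dimension $\rho$. If $|Y|>d$, restriction is injective, so $\rho=D\ge|Y|/2$.

Suppose that $|Y|\le d$. If $0\le i<d$ and $X^i\notin\mathcal D$, then $p\mid i+1$, so $i\in J$ and $X^i\in X\mathcal D$. Hence $\mathcal D+X\mathcal D$ contains all polynomials of degree less than $d$. These represent every function on $Y$, and so $|Y|\le2\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:endpoint}]
Normalize $\sum_t|f(t)|^2=1$. Let $V$ be the set of $t\in\Fq^{2D}$ with $\sum_{i\le D}\gamma_J(t_i)=\sum_{i>D}\gamma_J(t_i)$. By orthogonality, it suffices to show that
\begin{equation}\label{E:V}
\sum_{t\in V}\prod_{i=1}^{2D}|f(t_i)|\le(3d)^{2D}.
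\end{equation}
A \emph{pattern} consists of some disjoint pairs in $\{1,\dots,2D\}$ and a partition $(I_1,I_2)$ of the remaining indices, empty parts being allowed. Say that $t\in V$ \emph{fits} the pattern if its coordinates agree on each pair, and both $(\gamma_J'(t_i))_{i\in I_1}$ and $(\gamma_J'(t_i))_{i\in I_2}$ are linearly independent. Every $t\in V$ fits some pattern: pair off equal coordinates until the remaining ones are distinct, and apply Lemma~\ref{L:split}. Since $(2j-1)!!\le j^j\le D^j$ for $j\le D$, the number of patterns is
$$
\sum_{j=0}^D\binom{2D}{2j}(2j-1)!!\,2^{2D-2j}\le(2+\sqrt D)^{2D}\le(9d)^D.
$$

Fix a pattern and the values on its pairs. The tuples that fit then form a set $\mathcal R$ of points $(u,u')\in\Fq^{I_1}\times\Fq^{I_2}$. Given $u'$, each admissible $u$ solves a fixed system of $D$ equations of degree at most $d$. The Jacobian at $u$ has rank $|I_1|$, so $u$ is an isolated solution over $\overline{\F}_q$. Hence there are at most $d^D$ choices of $u$ for each $u'$, and vice versa. By Cauchy--Schwarz,
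$$
\sum_{(u,u')\in\mathcal R}\ \prod_{i\in I_1}|f(u_i)|\prod_{i\in I_2}|f(u_i')|\le d^D.
$$
Summing over the value on a pair contributes the factor $\sum_t|f(t)|^2=1$. Thus each pattern contributes at most $d^D$, and \eqref{E:V} follows.
\end{proof}

\section{Beyond the endpoint}\label{S:beyond}

By \eqref{E:reduce}, we may work with $T$ in the proof of Theorem~\ref{T:large}. Write $\|F\|_*$ for the $\ell^s$ norm of $F$ on $\Fq^J\setminus\{0\}$. For $s>2D$, Proposition~\ref{P:endpoint} and \eqref{E:Weil} give
\begin{equation}\label{E:Kstar}
\|K\|_s^s-1=\|K\|_*^s\le(3d)^{2D}\kappa^{s-2D}\le(3d)^s\,q^{D-s/2}.
\end{equation}

\subsection{Maximizers correlate with a character}
In part (i) of Theorem~\ref{T:large}, the case $r>2$ follows from the case $r=2$, since $\|f\|_2\le\|f\|_r$ with equality for characters. In this subsection and the next we therefore assume $1<r\le2$, together with the hypotheses of (i). Let $R$ be the norm of $T:L^r\to\ell^s$, and put $k:=s/r'$. Then $k>D\ge2$, $s>4$, and $R\ge\|K\|_s\ge1$.

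The lower bound on $q$ says that $\sqrt q\ge(8d)^2(8d)^{2D/(k-D)}$. It implies
\begin{equation}\label{E:small}
(3d)^{2D}(50\kappa)^{k-D}\le\Big(\frac38\Big)^{2D}<\frac1{50},\qquad
\|K\|_*\le3d\,q^{-\frac{s-s_0}{2s}}\le\frac{3d}{(8d)^2}<\frac1{40},
\end{equation}
where the second chain uses \eqref{E:Kstar} and $s_0\ge2D$. The next proof is a version of the Hal\'asz--Montgomery large values argument.

\begin{lemma}\label{L:global}
We have $R<1.02$, and every maximizer $f$ satisfies $\|f\|_r^{r'}<\frac{25}{24}\|Tf\|_\infty^{r'}$.
\end{lemma}

\begin{proof}
Let $f$ be a maximizer with $\|f\|_r=1$, and set $w:=|Tf|^{r'}\le1$. Riesz--Thorin interpolation between Proposition~\ref{P:endpoint} and the trivial $L^1\to\ell^\infty$ bound gives
\begin{equation}\label{E:wD}
\sum_xw(x)^D\le(3d)^{2D}.
\end{equation}
Let $\Omega:=\{x:w(x)>50\kappa\}$, and let $T_\Omega$ be $T$ followed by restriction to $\Omega$. The matrix of $T_\Omega T_\Omega^*$ is $(K(x-y))_{x,y\in\Omega}$, so $\|T_\Omega\|_{2\to2}^2\le1+\kappa|\Omega|$ by \eqref{E:Weil}. Interpolating again with the $L^1\to\ell^\infty$ bound, we get
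$$
\sum_{x\in\Omega}w(x)\le1+\kappa|\Omega|\le1+\frac1{50}\sum_{x\in\Omega}w(x).
$$
Hence $\sum_\Omega w\le50/49$. We use this and $k>2$ on $\Omega$, and \eqref{E:wD} and \eqref{E:small} on its complement, to obtain
$$
1\le R^s=\sum_xw(x)^k\le\frac{50}{49}\max w+\frac1{50}.
$$
Therefore $\max w\ge(49/50)^2>24/25$, and $R^4\le R^s<1.05$.
\end{proof}

\subsection{The local step: Proof of Theorem~\ref{T:large}(i)}
We will use the following inequality, a special case of \cite{RX}: if $1<r\le2$ and $\int g\,\d\sigma=0$, then
\begin{equation}\label{E:RX}
\|1+g\|_r^2\ge1+(r-1)\|g\|_r^2.
\end{equation}
It follows from the uniform convexity estimate $\frac12(\|u+v\|_r^2+\|u-v\|_r^2)\ge\|u\|_r^2+(r-1)\|v\|_r^2$ of \cite{BCL}. Indeed, that estimate makes $\tau\mapsto\|1+\tau g\|_r^2-(r-1)\tau^2\|g\|_r^2$ convex, and this function has derivative zero at $\tau=0$.

\begin{proof}
Maximizers exist by compactness; let $f$ be one. Multiplying $f$ by a character translates and rescales $Tf$, so we may assume that $Tf(0)=\|Tf\|_\infty=1$. Then $f=1+g$ with $\int g\,\d\sigma=0$, and it suffices to prove that $g=0$. Since $1/(r-1)=r'-1$, Lemma~\ref{L:global} and \eqref{E:RX} give
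$$
\|g\|_r^2\le(r'-1)\Big(\Big(\frac{25}{24}\Big)^{2/r'}-1\Big)\le(r'-1)\cdot\frac2{r'}\cdot\frac1{24}<\frac1{12}.
$$
Put $G:=Tg$. Then $G(0)=0$ and $\|G\|_s\le R\|g\|_r<0.3$. By \eqref{E:small},
\begin{equation}\label{E:third}
\|K+\tau G\|_*<1/3\qquad(0\le\tau\le1).
\end{equation}

Consider the $C^2$ function $\psi(\tau):=\|K+\tau G\|_s^s$. We have
$$
\psi'(0)=s\re\int g\Lambda\,\d\sigma,\qquad\Lambda(u):=\sum_x|K(x)|^{s-2}\overline{K(x)}\,e(x\cdot\gamma_J(u)).
$$
We claim that $\Lambda$ is constant. Lifting through $\Theta$, we can write $q^{d-D}\Lambda(u)=\sum_P|S_P|^{s-2}\overline{S_P}\,e(P(u))$, where $P$ runs over the polynomials of degree at most $d$ with $P(0)=0$, and $S_P:=\frac1q\sum_te(P(t))$. The substitution $P\mapsto P(\cdot+u)-P(u)$ permutes these polynomials and multiplies $S_P$ by $e(-P(u))$. So $\Lambda(u)=\Lambda(0)$, as claimed, and $\psi'(0)=0$.

Since $G(0)=0$, H\"older's inequality and \eqref{E:third} give, for $0\le\tau\le1$,
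$$
\psi''(\tau)\le s(s-1)\sum_{x\ne0}|K+\tau G|^{s-2}|G|^2\le s(s-1)3^{2-s}R^2\|g\|_r^2\le2\|g\|_r^2,
$$
because $s(s-1)3^{2-s}\le4/3$ for $s\ge4$. Taylor's formula now yields
$$
\|Tf\|_s^s\le\|K\|_s^s+\|g\|_r^2\le\|K\|_s^s\big(1+\|g\|_r^2\big).
$$
On the other hand, $f$ is a maximizer, so \eqref{E:RX} and Bernoulli's inequality give
$$
\|Tf\|_s^s\ge\|K\|_s^s\|f\|_r^s\ge\|K\|_s^s\Big(1+\frac s2(r-1)\|g\|_r^2\Big).
$$
As $\frac s2(r-1)>r'(r-1)=r>1$, the two bounds force $g=0$.
\end{proof}

\subsection{Subfields: Proof of Theorem~\ref{T:large}(ii)}

\begin{proof}
Let $K_p:\F_p^J\to\C$ be the function $K$ formed over the prime field. Plancherel's identity gives $\sum_{y\ne0}|K_p(y)|^2=p^{D-1}-1\ge p^{D-1}/2$. By H\"older's inequality and $p\le\sqrt q$,
$$
\|K_p\|_s^s-1\ge p^D(2p)^{-s/2}\ge2^{-s/2}q^{(2D-s)/4}.
$$
By hypothesis $q^{(s-2D)/4}\ge(8d)^s>(3\sqrt2\,d)^s$, so comparison with \eqref{E:Kstar} shows that $\|K_p\|_s>\|K\|_s$.

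Now let $f$ be the indicator function of $\F_p\subset\Fq$. Then $Tf(x)=\frac pqK_p\big((\Tr x_j)_{j\in J}\big)$. Since $2D<s\le s_0$ implies $s\le Dr'$, we conclude that
$$
\frac{\|Tf\|_s^s}{\|f\|_r^s}=\Big(\frac qp\Big)^{D-s/r'}\|K_p\|_s^s>\|K\|_s^s.
$$
Thus $f$ gives a larger quotient than the constants do.
\end{proof}

\subsection{The parabola: Proof of Theorem~\ref{T:parabola}}
For $d=2$ we can argue one line at a time. The required comparison of power sums is of the type studied by Harremo\"es and Tops\o e \cite{HT}.

\begin{lemma}\label{L:line}
Let $q\ge4$, let $k>2$ be real, and put $h:=(1-q^{1-k})/(1-q^{-1})$. Every probability vector $(u_1,\dots,u_q)$ satisfies
$$
\sum_iu_i^k\le q^{1-k}+h\Big(\sum_iu_i^2-\frac1q\Big),
$$
with equality only if $u$ is uniform or a point mass.
\end{lemma}

\begin{proof}
For some $y_0>0$, the function $\phi(y):=y^k-hy^2$ is strictly concave on $[0,y_0]$ and strictly convex on $[y_0,\infty)$. At a maximum of $\sum_i\phi(u_i)$ on the simplex, the coordinates in $[0,y_0]$ are therefore equal, and at most one coordinate exceeds $y_0$. Up to order, such a point has the form $qu=(1+(q-1)x,1-x,\dots,1-x)$ with $0\le x\le1$. There, the left-hand side of the claimed inequality minus its right-hand side is $q^{-k}g(x)$, where
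$$
g(x):=(1+(q-1)x)^k+(q-1)(1-x)^k-q-(q^k-q)x^2.
$$
We have $g(0)=g'(0)=g(1)=0$, and we must show that $g<0$ on $(0,1)$.

The quantity $q^{-k}g'(1)=k(1-1/q)-2+2q^{1-k}$ is convex in $k$, vanishes at $k=2$, and has derivative $(q-1-2\log q)/q>0$ there. Hence $g'(1)>0$. Also, $g'''(x)$ is a positive multiple of $(q-1)^2(1+(q-1)x)^{k-3}-(1-x)^{k-3}$, so it is positive near $0$ and changes sign at most once on $(0,1)$.

Suppose that $g(x_0)\ge0$ for some $x_0\in(0,1)$. Since $g<0$ just to the left of $1$, there are $0<x_1<x_2<1$ with $g'(x_1)\ge0>g'(x_2)$. By the mean value theorem, $g''$ takes a nonnegative, a negative and a positive value, in this order. Then $g'''$ is negative at one point and positive at a later one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:parabola}]
Let $\|f\|_2=1$, $u:=|(f\sigma)^\vee|^2$ and $k:=s/2$. By Plancherel's identity, $u(\cdot,x_2)$ is a probability vector for each $x_2$. By \eqref{E:old}, $\sum_xu(x)^2\le A_q=2-1/q$. Summing Lemma~\ref{L:line} over $x_2$, we obtain
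$$
\sum_xu(x)^k\le q^{2-k}+h(1-1/q)=1+(q-1)q^{1-k}.
$$
Characters give equality, since quadratic Gauss sums have modulus $\sqrt q$. Conversely, equality requires $\sum_xu(x)^2=2-1/q>1$, so some $u(\cdot,x_2)$ is not uniform and must be a point mass. Then $|(f\sigma)^\vee(x)|=\|f\|_2$ for some $x$, and $f$ is a character by the equality case of Cauchy--Schwarz.
\end{proof}

\section{Counterexamples over small fields}\label{S:false}

\subsection{Oscillation: Proof of Theorem~\ref{T:false}(i)}
The first example is a failure of the strict majorant property; see \cite{GGPRY} for that phenomenon on the torus.

\begin{proof}
Put $k:=d+1=p-2$. We first show that every solution of \eqref{E:system} has difference vector $v=0$. The positive entries of $v$ sum to some $m\le p-2$, and the negative ones to $-m$. In $\F_p$ we have $\sum_uv_uu^j=0$ for $0\le j\le p-3$. These $p-2$ independent conditions are satisfied by the affine functions of $u$, so $v_u\equiv au+b\pmod p$ for some $a,b\in\{0,\dots,p-1\}$.

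If $a\ne0$, every residue occurs, and $2m\ge(p^2-1)/4>2(p-2)$ because $p\ge7$. If $a=0$ and $b\ne0$, then $v$ has $\ell$ positive and $p-\ell$ negative entries for some $1\le\ell\le p-1$, and
$$
2m\ge\ell b+(p-\ell)(p-b)\ge(\ell+b-1)+(2p-\ell-b-1)=2p-2.
$$
Both cases are impossible. So $p$ divides every $v_u$, and $v=0$. By \eqref{E:count}, $\|(f\sigma)^\vee\|_{2k}$ depends only on $|f|$.

For real $\tau$, let $f_\tau(0):=e^{i\tau}$ and $f_\tau(t):=1$ for $t\ne0$. Its extension is $F_\tau=\sigma^\vee+(e^{i\tau}-1)/p$. With $0\log0:=0$, set
$$
L(\tau):=\frac{\d}{\d s}\Big|_{s=2k}\|F_\tau\|_s^s=\sum_x|F_\tau(x)|^{2k}\log|F_\tau(x)|.
$$
The terms with $\sigma^\vee(x)\ne0$ are real analytic near $\tau=0$. There is at least one other term, namely $x=(1,0,\dots,0)$, and each such term is asymptotic to $p^{-2k}\tau^{2k}\log|\tau|$ as $\tau\to0$. Thus $L$ is not analytic at $0$, and we can fix $\tau$ with $L(\tau)\ne L(0)$. The function $s\mapsto\|F_\tau\|_s^s-\|\sigma^\vee\|_s^s$ has a simple zero at $s=2k$, so it is positive immediately to one side of that point. Since $\|f_\tau\|_r=1$ for every $r$, the result follows.
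\end{proof}

\subsection{Concentration: Proof of Theorem~\ref{T:false}(ii)}
Let $\omega_1,\omega_2,\dots$ be independent uniformly random cube roots of unity, and put
$$
\Sigma_m:=\omega_1+\dots+\omega_m,\qquad\mu(m):=m^{-d}\,\E|\Sigma_m|^{2d}.
$$
The example uses the known fact that a biased two-point variable, here $\re\omega_1$, has a subgaussian constant larger than its variance; see \cite{KS}. As a result, $\mu$ is not increasing.

\begin{proof}
Let $Q(f):=\|(f\sigma)^\vee\|_{2d}^{2d}/\|f\|_2^{2d}$. By \eqref{E:count}, $Q(f)\le Q(|f|)$, so it suffices to find $f$ with $Q(f)>Q(1)$. Asymptotic notation refers to $n\to\infty$, with $q=3^8d$.

Let $f$ be the indicator function of any set of size $m:=4d$. Every pair of $d$-tuples from this set with $v\equiv0\pmod3$ solves \eqref{E:system}, and there are $\E|\Sigma_m|^{2d}$ such pairs. Hence $Q(f)\ge\mu(m)$. If exactly $2m/3$ of $\omega_1,\dots,\omega_m$ equal $1$, then $\re\Sigma_m=m/2$. This event has probability
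$$
2^{-m/3}\binom m{2m/3}\Big(\frac23\Big)^{2m/3}\Big(\frac13\Big)^{m/3}\ge\frac{2^{-m/3}}{m+1},
$$
since $2m/3$ is the mode of the binomial law with parameters $m$ and $2/3$. Therefore
\begin{equation}\label{E:lower}
Q(f)\ge\frac{d^d\,2^{-4d/3}}{4d+1}\ge d^d\,e^{-0.93d+o(d)}.
\end{equation}

We turn to $Q(1)$. The vectors $(e(x\cdot\gamma(t)))_{t\in\Fq}$ form a subgroup $\mathcal H$ of the group of all $q$-tuples of cube roots of unity, and $Q(1)$ is the average of $q^{-d}|\sum_th_t|^{2d}$ over $h\in\mathcal H$. The index of $\mathcal H$ is the size of its annihilator
$$
\mathcal C:=\Big\{v\in\F_3^{\Fq}:\sum_tv_t\gamma(t)=0\Big\}.
$$
Thus $Q(1)\le|\mathcal C|\,\mu(q)$, and we estimate the two factors in turn.

Multiplication by $3$ modulo $q-1$ rotates the $n$ ternary digits of an exponent $1\le j\le q-1$. If eight consecutive digits of $j$ vanish, then $j\equiv3^ij'\pmod{q-1}$ for some $i$ and some $1\le j'<d$. In that case $\sum_tv_tt^j=(\sum_tv_tt^{j'})^{3^i}=0$ for all $v\in\mathcal C$. The $q$ linear forms $\sum_tv_tt^j$, $0\le j\le q-1$, are independent over $\Fq$, and a basis of $\mathcal C$ remains independent over $\Fq$. Considering $\lfloor n/8\rfloor$ disjoint blocks of digits, we find
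$$
\dim\mathcal C\le1+q(1-3^{-8})^{\lfloor n/8\rfloor}=o(d).
$$

Next let $\lambda:=\sqrt{d/q}=1/81$. For fixed $\varphi$, the variable $X:=2\lambda\re(e^{i\varphi}\omega_1)$ has mean zero and variance $2\lambda^2$, and $|X|\le2\lambda$. So $\E e^X\le1+\lambda^2e^{2\lambda}\le\exp(1.03\lambda^2)$. Since the mean of $\exp(2\lambda\re(e^{i\varphi}z))$ over $\varphi$ is $\sum_{j\ge0}|\lambda z|^{2j}/j!^2$, independence gives
$$
\frac{\lambda^{2d}}{d!^2}\,\E|\Sigma_q|^{2d}\le\exp(1.03\lambda^2q)=e^{1.03d}.
$$
By Stirling's formula,
$$
Q(1)\le|\mathcal C|\,d!^2d^{-d}e^{1.03d}=d^d\,e^{-0.97d+o(d)}.
$$
For large $n$ this is smaller than the bound in \eqref{E:lower}.
\end{proof}

\begin{remark}
The threshold in Theorem~\ref{T:large} has not been optimized, and several questions remain open. For $p>d\ge3$ and $r=2$, we do not know whether a single threshold works for all $s>2d$, or whether constants are maximizers over every such field when $s$ is even. Our results also leave undecided the edge $s=dr'>2d$ over prime fields, and the optimal constant at $s=2D$ when $p\le d$.
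\end{remark}

\end{document}
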